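\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\br}{\mathbf{b}}
\newcommand{\K}{\mathbb{K}}
\begin{document}
\title[Braid indices of reverse parallel links]{A Short Proof of the Braid
Index Formula for Reverse Parallel Links of Alternating Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diao and Morton determined the braid index of every reverse parallel link
$\K_f$ of an alternating knot. If $D$ is a reduced alternating diagram with
writhe $w(D)$, and with $v_+(D)$ positive and $v_-(D)$ negative regions, their
formula can be written as
\[
\br(\K_f)=\max\{0,\,f-w(D)+v_-(D)\}+\max\{0,\,w(D)+v_+(D)-f\}.
\]
We give a short proof which needs no skein calculation and has no exceptional
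knots. The point is that Bennequin's inequality, applied to the annulus bounded
by $\K_f$, makes the constant term in Rudolph's congruence harmless.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Exact values of the braid index are hard to obtain. The standard lower bound,
the Morton-Franks-Williams inequality, can fail to be sharp even for
alternating knots. Diao and Morton \cite{DM} showed that for the reverse
parallels of an alternating knot the braid index can nevertheless be read off
from a diagram. The purpose of this paper is to give a simpler proof of their
theorem.

Let $A\subset S^3$ be an oriented annulus whose core is a knot $K$. Its
oriented boundary consists of two copies of $K$ running in opposite directions.
If their linking number is $-f$, we denote this link by $\K_f$ and call it the
\emph{reverse parallel} of $K$ with \emph{framing} $f$. It depends only on $f$
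and the unoriented knot type of $K$.

Now let $D$ be a reduced alternating diagram of $K$, with $c(D)$ crossings and
writhe $w(D)$. At a crossing, turn the upper strand anticlockwise until it lies
along the lower one. Call the two regions that it sweeps \emph{positive} and
the other two \emph{negative}. Since $D$ alternates, these labels agree at all
crossings and form the checkerboard colouring. Let $v_+(D)$ and $v_-(D)$ count
the positive and the negative regions, with $v_\pm(D)=1$ if $c(D)=0$. Euler's
formula gives $v_+(D)+v_-(D)=c(D)+2$.

\begin{theorem}[Diao and Morton]\label{main}
Let $D$ be a reduced alternating diagram of a knot $K$, and put
$a(D)=w(D)-v_-(D)$ and $b(D)=w(D)+v_+(D)$. For every integer $f$ the braid
index of $\K_f$ is
\begin{equation}\label{MainE}
\br(\K_f)=\begin{cases}
c(D)+2+a(D)-f, & \text{if } f<a(D),\\
c(D)+2, & \text{if } a(D)\le f\le b(D),\\
c(D)+2-b(D)+f, & \text{if } f>b(D).
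\end{cases}
\end{equation}
\end{theorem}

For example, the right-handed trefoil has $w(D)=v_+(D)=3$ and $v_-(D)=2$, so
$\br(\K_f)=5$ exactly when $1\le f\le 6$. Since $b(D)-a(D)=c(D)+2$, the three
cases of (\ref{MainE}) combine into
\[
\br(\K_f)=\max\{0,f-a(D)\}+\max\{0,b(D)-f\},
\]
and this is the form in which the formula will arise.

The lower bound in \cite{DM} comes from the $v$-spread of the extended Homfly
polynomial $EP$ of $\K_f$. Theorems of Rudolph and Cromwell locate two terms of
$EP-1$ modulo $2$. The difficulty lies in passing from $EP-1$ to $EP$, because
the constant may cancel one of these terms. This does happen for the $(2,n)$
torus knots, and a large part of \cite{DM} is a calculation in a mixed Hecke
algebra which deals with them.

Our observation is that there is no need to pass to $EP$. A closed $n$-braid
with exponent sum $e$ confines the $v$-degrees of $EP$ to the interval
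$[e-n,e+n]$. If the closed braid bounds an annulus, Bennequin's inequality says
precisely that this interval contains $0$. It therefore confines the
$v$-degrees of $EP-1$ as well. With this one classical inequality the torus
knot calculation, the division into cases according to $f$, and the use of the
Morton-Beltrami bound all disappear, and the lower bound takes two paragraphs.

We prove the lower bound in Section \ref{s2} and the upper bound, by explicit
braid words, in Section \ref{s3}. That completes the proof of Theorem
\ref{main}. Section \ref{s4} is an optional supplement. It shows how to do
without Bennequin's inequality, by an argument which applies to all knots.

\section{The lower bound}\label{s2}

The goal of this section is the following estimate.

\begin{theorem}\label{lowerbound}
If $D$ is a reduced alternating diagram of a knot $K$, then
\[
\br(\K_f)\ge\max\{0,f-a(D)\}+\max\{0,b(D)-f\}.
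\]
\end{theorem}

We first state the published results that we use. All except Theorem
\ref{Benn} are also used in \cite{DM}.

\subsection{Two inequalities for closed braids}
The \emph{extended Homfly polynomial}
$EP_L(v,z)\in\mathbb{Z}[v^{\pm1},z^{\pm1}]$ of an oriented link $L$ satisfies
\[
v^{-1}EP_{L^+}-vEP_{L^-}=zEP_{L^0}
\]
and equals $(v^{-1}-v)/z$ for the unknot.

\begin{theorem}[Morton \cite{Morton}, Franks and Williams \cite{FW}]\label{MFW}
If $L$ is the closure of an $n$-string braid with exponent sum $e$, then every
term of $EP_L$ has $v$-degree in $[e-n,e+n]$.
\end{theorem}

\begin{theorem}[Bennequin \cite{Bennequin}]\label{Benn}
If the closure of an $n$-string braid with exponent sum $e$ bounds a compact
connected oriented surface $S\subset S^3$, then $|e|\le n-\chi(S)$.
\end{theorem}

\subsection{The Kauffman polynomial}
For a knot $K$ with diagram $D$, the \emph{Kauffman polynomial}
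\cite{Kauffman} is $F_K(x,z)=x^{-w(D)}\Lambda_D(x,z)$. Here $\Lambda$ is the
regular isotopy invariant which equals $1$ on a round circle, is multiplied by
$x^{\pm1}$ when a curl of sign $\pm$ is added, and satisfies
$\Lambda_{D^+}+\Lambda_{D^-}=z(\Lambda_{D^0}+\Lambda_{D^\infty})$.

\begin{theorem}[Rudolph \cite{R90}; see also {\cite[\S1.4]{R92}}]\label{Cong}
For every knot $K$ and every integer $f$,
\begin{equation}\label{CongE}
EP_{\K_f}(v,z)-1\equiv
v^{-2f}\left(1+\frac{v^{-2}+v^{2}}{z^{2}}\right)F_K(v^{-2},z^2)\pmod 2 .
\end{equation}
\end{theorem}

\begin{theorem}[Cromwell \cite{Cromwell}, after Thistlethwaite \cite{Th}]
\label{Crom}
If $D$ is a reduced alternating knot diagram, then the monomials
\[
x^{v_-(D)-1}z^{v_+(D)-1}\quad\text{and}\quad x^{1-v_+(D)}z^{v_-(D)-1}
\]
have coefficient $1$ in $\Lambda_D(x,z)$.
\end{theorem}

\subsection{Alternating knots}

\begin{proof}[Proof of Theorem \ref{lowerbound}]
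Write $a=a(D)$ and $b=b(D)$. Present $\K_f$ as the closure of an $n$-string
braid with exponent sum $e$, and let $I=[e-n,e+n]$. Since $\K_f$ bounds an
annulus, Theorem \ref{Benn} gives $|e|\le n$, that is, $0\in I$. Together with
Theorem \ref{MFW}, this shows that every term of $EP_{\K_f}-1$ has $v$-degree
in $I$. By Theorem \ref{Cong} the same holds for $G$, the reduction modulo $2$
of the right side of (\ref{CongE}).

By Theorem \ref{Crom}, the polynomial
$F_K(v^{-2},z^2)=v^{2w(D)}\Lambda_D(v^{-2},z^2)$ has terms with coefficient $1$
in $v$-degrees $2a+2$ and $2b-2$. Over the integral domain
$(\mathbb{Z}/2)[z^{\pm1}]$, lowest and highest $v$-degrees add under
multiplication. So $G$ is non-zero, its lowest $v$-degree is at most $2(a-f)$,
and its highest is at least $2(b-f)$. These two degrees and $0$ all lie in $I$,
whence
\begin{equation}\label{ends}
n-e\ge 2\max\{0,f-a\},\qquad n+e\ge 2\max\{0,b-f\}.
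\end{equation}
Adding the two inequalities proves the theorem.
\end{proof}

\section{The upper bound}\label{s3}

We now construct braids which attain the bound.

\begin{theorem}\label{upperbound}
If $D$ is a reduced alternating diagram of a knot $K$, then
\[
\br(\K_f)\le\max\{0,f-a(D)\}+\max\{0,b(D)-f\}.
\]
\end{theorem}

An \emph{arc presentation} of $K$ with $m$ arcs is a position of $K$ in which
it meets an axis in $m$ points and consists of $m$ arcs lying in distinct
half-planes, or \emph{pages}, bounded by that axis.

\begin{theorem}[Bae and Park \cite{BP}; see also \cite{NOY}]\label{BaePark}
A knot with a diagram $D$ has an arc presentation with at most $c(D)+2$ arcs.
\end{theorem}

The passage from arc presentations to braids is due to Rudolph \cite{R92} and
Nutt \cite{Nutt}. For $1\le i<j\le m$, define the band generators of the braid
group $B_m$ by
\[
\sigma_{i,i+1}=\sigma_i,\qquad
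\sigma_{i,j+1}=\sigma_j^{-1}\sigma_{i,j}\sigma_j .
\]
The closure of a word $W$ in the letters $\sigma_{i,j}^{\pm1}$ bounds an
oriented surface $S(W)$. This consists of $m$ parallel discs pierced by the
braid axis and, for each letter $\sigma_{i,j}^{\pm1}$, a band with a half twist
of sign $\pm$ joining discs $i$ and $j$. The bands follow arcs in successive
pages.

Call $W$ \emph{cyclic} if the graph with vertices $1,\dots,m$ and one edge $ij$
for each letter $\sigma_{i,j}^{\pm1}$ is a single cycle through all the
vertices. Then $S(W)$ is an annulus, and its core is an arc presentation with
$m$ arcs. Every arc presentation of a knot arises in this way, with any
prescribed signs: number the points along the axis, and write down one letter
for each arc, in the order of the pages.

\begin{proposition}\label{moves}
Let $W$ be a cyclic word on $m$ strings with closure $\K_f$.
\begin{enumerate}
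\item[(i)] Inverting one positive letter of $W$ gives a cyclic word for
$\K_{f+1}$. Inverting one negative letter gives a cyclic word for $\K_{f-1}$.
\item[(ii)] Both $\K_{f+1}$ and $\K_{f-1}$ are closures of cyclic words on
$m+1$ strings.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Inverting a letter switches the crossing between the two edges of its band.
These edges lie on different boundary components of the annulus $S(W)$. So the
new closure again bounds an annulus with core $K$, and the linking number $-f$
falls or rises by $1$ according as the letter was positive or negative.

(ii) Some letter involves the last disc, so
$W=U\sigma_{i,m}^{\varepsilon}V$ with $\varepsilon=\pm1$. In $B_{m+1}$ we have
\[
U\sigma_{i,m}^{\varepsilon}\sigma_mV=U\sigma_m\sigma_{i,m+1}^{\varepsilon}V,
\qquad
U\sigma_m^{-1}\sigma_{i,m}^{\varepsilon}V
=U\sigma_{i,m+1}^{\varepsilon}\sigma_m^{-1}V .
\]
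The left sides come from $W$ by conjugation and one Markov stabilisation, so
they close to $\K_f$. The right sides are cyclic words, since the edge joining
$i$ to $m$ has just been subdivided by the vertex $m+1$. Now apply (i) to the
letter $\sigma_m$ in the first and to $\sigma_m^{-1}$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upperbound}]
Write $a=a(D)$ and $b=b(D)$. Theorem \ref{BaePark} gives a cyclic word on
$m\le b-a$ strings, with all letters positive, whose closure is $\K_t$ for some
$t$. Inverting its letters one at a time gives cyclic words on $m$ strings for
$\K_t,\K_{t+1},\dots,\K_{t+m}$.

As in \cite{DM}, the lower bound now identifies these framings. Theorem
\ref{lowerbound} with $f=t$ gives $m\ge b-t$, and with $f=t+m$ it gives
$m\ge t+m-a$. Thus $a\le b-m\le t\le a$, so that $t=a$ and $m=b-a$. This proves
the theorem for $a\le f\le b$.

For $k\ge1$, applying Proposition \ref{moves}(ii) $k$ times gives braids on
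$b-a+k$ strings for $\K_{a-k}$ and $\K_{b+k}$, as required.
\end{proof}

Theorems \ref{lowerbound} and \ref{upperbound} together prove Theorem
\ref{main}.

\section{The lower bound for arbitrary knots}\label{s4}

Nothing in this section is needed for the proof above. For any knot $K$, let
$a(K)$ be the largest $f$ for which $\K_f$ has a cyclic word with only positive
letters. Let $b(K)$ be the smallest $f$ for which it has one with only negative
letters. Then $b(K)=-a(\overline K)$, where $\overline K$ is the mirror image.
The integer $a(K)$ is Rudolph's modulus of quasipositivity \cite{R92}, which
equals the maximal Thurston-Bennequin number of $K$ \cite{R95}. By Proposition
\ref{moves}(i),
\begin{equation}\label{letters}
\text{a cyclic word for $\K_f$ has at least $f-a(K)$ negative letters.}
\end{equation}

\begin{theorem}\label{general}
For every knot $K$ and every integer $f$,
\[
\br(\K_f)\ge\max\{0,f-a(K)\}+\max\{0,b(K)-f\}.
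\]
\end{theorem}

We use two standard facts about surfaces.
\begin{enumerate}
\item[(A)] \cite[\S1]{BF} An incompressible Seifert surface for a non-split
closed braid can be isotoped into the following position. It meets the axis
transversely, and the pages foliate it without closed leaves. Its tangencies
with pages are saddles, in distinct pages. Each non-singular leaf runs from a
positive intersection with the axis to a negative one or to the boundary. Each
saddle lies on an arc of its singular leaf joining two positive intersections,
and along this arc the surface is a band with a single half twist.
\item[(B)] \cite[\S1.3]{R92} Call a surface \emph{quasipositive} if it is
isotopic to $S(W)$ for a word $W$ with only positive letters. If a connected
quasipositive surface is not a disc, then a collar of any one of its boundary
curves is quasipositive.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{general}]
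If $\K_f$ is the two-component unlink, the words $\sigma_1^{\pm2}$ show that
$a(K)\ge-1$ and $b(K)\le1$, and the claim is clear. Otherwise $\K_f$ is
non-split and its annulus $A$ is incompressible. Present $\K_f$ as a closed
$n$-braid and position $A$ as in (A). If $A$ meets the axis in $p$ positive and
$q$ negative points, then $n=p-q$.

Let $\Gamma\subset A$ be the graph whose vertices are the positive points and
whose edges are the arcs through the saddles. Following the leaves shows that
$A\setminus\Gamma$ consists of a collar of $\partial A$ and one open disc about
each negative point. Hence $\Gamma$ is connected, $H_1(\Gamma)\to H_1(A)$ is
onto, and $\chi(\Gamma)=-q$. Let $\Gamma_\pm$ consist of all the vertices and
the edges whose bands have sign $\pm$. Then
\[
\chi(\Gamma_+)+\chi(\Gamma_-)=p+\chi(\Gamma)=n .
\]
By mirror symmetry it is enough to show that
$\chi(\Gamma_+)\ge\max\{0,f-a(K)\}$.

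Let $N\subset A$ be a regular neighbourhood of a component of $\Gamma_+$. It is
quasipositive. Suppose that $N$ is not a disc and that one of its boundary
curves bounds a disc in $A$. By (B), the two-component unlink then bounds a
quasipositive annulus, so it has a braid whose exponent sum equals its number
of strings. This contradicts Theorem \ref{MFW}, since $(v^{-1}-v)^2/z^2$ has a
term of negative $v$-degree. So each $N$ is a disc or an essential annulus in
$A$, and $\chi(\Gamma_+)\ge0$.

Now assume $f>a(K)$. A cycle of $\Gamma$ which is essential in $A$ has a
neighbourhood isotopic to $A$, and so gives a cyclic word for $\K_f$. By
(\ref{letters}) it has at least $f-a(K)$ negative edges. In particular every
$N$ is a disc, and $\Gamma_+$ is a forest with $k=\chi(\Gamma_+)$ components.
Extend it to a spanning tree of $\Gamma$ by adding $k-1$ negative edges. The
fundamental cycles of this tree generate $H_1(\Gamma)$, so one of them is
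essential in $A$. It has at most $k$ negative edges, and therefore
$k\ge f-a(K)$.
\end{proof}

We close with three remarks.

\begin{remark}
A cyclic word obviously satisfies $|e|\le n$, so for such words (\ref{ends})
holds without Theorem \ref{Benn}. Taking $e=\pm n$ gives $a(K)\le a(D)$ and
$b(K)\ge b(D)$. Hence Theorem \ref{general} implies Theorem \ref{lowerbound},
and Theorem \ref{main} follows with no appeal to Bennequin's inequality.
Neither of our arguments recovers the additional fact, proved in \cite{DM},
that the Morton-Franks-Williams bound itself is sharp in the exceptional torus
knot cases.
\end{remark}

\begin{remark}
Dynnikov and Prasolov \cite{DP} proved that every knot has arc index
$\alpha(K)=b(K)-a(K)$. With this in place of Theorem \ref{BaePark}, the proof
of Theorem \ref{upperbound} shows that equality holds in Theorem \ref{general}.
So (\ref{MainE}) is valid for all knots, with $\alpha(K)$, $a(K)$, $b(K)$
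replacing $c(D)+2$, $a(D)$, $b(D)$. Nutt \cite{Nutt} had earlier derived lower
bounds in terms of $\alpha(K)$ from the study of essential tori by Birman and
Menasco \cite{BM}. As explained in \cite{DM}, it is unclear whether that route
covers the further cases found by Ng \cite{Ng}. Section \ref{s4} uses only the
annulus. Its graphs $\Gamma_\pm$ are among those studied in \cite{BF}, and the
idea of counting singularities by sign goes back to \cite{Bennequin}.
\end{remark}

\begin{remark}
Rudolph \cite{R90,R92} first combined Theorems \ref{MFW} and \ref{Cong}, in
order to bound $a(K)$. Using them with Theorem \ref{Crom} to find braid indices
is the idea of Diao and Morton. Band words and Homfly polynomials of reverse
parallels have since been studied by Jin, Lee and Stoimenow (see \cite{St}),
and by Mironov, Sati, Singh and Stoimenov \cite{MSSS}, who treat torus knots by
the Rosso-Jones formula. We know of no earlier use of Bennequin's inequality to
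absorb the constant in (\ref{CongE}), although we have not been able to consult
all of this recent work.
\end{remark}

\end{document}
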